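\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\ee}{\mathbf e}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\diag}{diag}

\title{Sch\"affer's matrix inequality:\\ a short proof of the sharp asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\mathcal S_n$ for the best constant in the inequality
\[
 |\det T|\,\|T^{-1}\|\le\mathcal S_n\|T\|^{n-1},
\]
taken over all invertible complex $n\times n$ matrices and all induced
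norms. Sch\"affer showed that $\mathcal S_n\le\sqrt{en}$, and Houache,
Szehr and Zarouf recently proved that $\mathcal S_n/\sqrt n\to\sqrt e$.
We give a short, self-contained proof of their theorem, with explicit
norms, explicit diagonal matrices and the error term $O(1/\log n)$.

We keep their spectrum and test the inverse matrix on one vector, formed
by the residues of $g/B$. Here $B$ is the Blaschke product of the
spectrum and $g$ is an outer function of prescribed modulus. This
bypasses interpolation in the Wiener algebra, model operators and the
weighted Chebyshev problem. What remains is one oscillatory integral,
which is estimated by the same argument at every frequency.
\end{abstract}

\section{Introduction}\label{sec:introduction}

How large can the inverse of a matrix be if its norm and its determinant
are known? For the Euclidean norm on $\C^n$, the quantity
$|\det T|\,\|T^{-1}\|$ is the product of the $n-1$ largest singular
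values of $T$, so it is at most $\|T\|^{n-1}$. For other norms a factor
depending on the dimension is needed. Let $\mathcal S_n$ be the least
number such that
\[
 |\det T|\,\|T^{-1}\|\le\mathcal S_n\,\|T\|^{n-1}
\]
for all invertible $T\in M_n(\C)$ and all operator norms induced by norms
on $\C^n$.

J.~J.~Sch\"affer~\cite{Schaeffer} obtained $\mathcal S_n\le\sqrt{en}$ in
1970 and expected $\mathcal S_n$ to be bounded. E.~Gluskin, M.~Meyer and
A.~Pajor~\cite{GMP} showed that it is not. An inequality of J.~Bourgain
\cite[Theorem~5]{GMP} relates the question to power sums, and
H.~Queff\'elec~\cite{Queffelec} used it to reach the order $\sqrt n$.
J.~Andersson~\cite{Andersson} then asked for the limit of
$\mathcal S_n/\sqrt n$.

The first explicit examples of order $\sqrt n$ are due to O.~Szehr and
R.~Zarouf~\cite{SZ}, who replaced power sums by Taylor coefficients of
Blaschke products. Along these lines, S.~Houache, O.~Szehr and
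R.~Zarouf~\cite{HSZ} proved that the limit is $\sqrt e$. Theirs is the
only earlier proof known to us. We give a simpler proof of their theorem,
in the following quantitative form. The norms and matrices are written
out in Theorem~\ref{thm:explicit}.

\begin{theorem}\label{thm:main}
For every $n\ge2$ there are an explicit norm $\|\cdot\|_*$ on $\C^n$ and
an explicit invertible diagonal matrix $T_n$ such that
\[
 \frac{|\det T_n|\,\|T_n^{-1}\|_*}{\|T_n\|_*^{\,n-1}\sqrt n}
 =\sqrt e+O\Bigl(\frac1{\log n}\Bigr).
\]
Moreover $\mathcal S_n/\sqrt n\to\sqrt e$, so the bound
$\mathcal S_n\le\sqrt{en}$ is asymptotically sharp.
\end{theorem}

The mechanism is as follows. Let $B$ be the Blaschke product whose zeros
are the eigenvalues of $T_n$. For a zero-free function $g$ in the disc
algebra, the residue theorem gives
\[
 |\det T_n|\,\|T_n^{-1}\|_*\ge
 \frac{|g(0)|}{\text{supremum of the moduli of the Fourier coefficients of }g/B}-1 .
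\]
The zeros are placed so that the phase of $B(e^{2\pi it})$ has second
derivative close to $-2\pi n/t$. We take $g$ outer, with
$|g(e^{2\pi it})|$ essentially equal to $t^{-1/2}$. By stationary phase
the denominator is then at most $(1+o(1))/\sqrt n$, while the numerator
tends to $\exp\int_0^1\log t^{-1/2}\,dt=\sqrt e$.

The spectrum, the weight $t^{-1/2}$, and the plan of applying stationary
phase with a factor that is small near $z=1$ all come from~\cite{HSZ}.
No result of that paper is used, however, and the proof is simpler in
three respects.
\begin{enumerate}
\item The residue computation replaces the Gluskin--Meyer--Pajor formula
for $\mathcal S_n$, division in the Wiener algebra, and the realization
by model operators. It does not require $g$ to be a polynomial, so the
weighted Chebyshev problem \cite[Theorem~3.2]{HSZ} is not needed either.
\item The function $g$ depends on $n$ and has modulus $1/n$ on a whole
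arc around $z=1$. This changes $g(0)$ only by a factor $1+o(1)$, and it
makes the endpoint contributions trivial. The five frequency ranges, the
second-derivative van der Corput estimates and the auxiliary limits
of~\cite{HSZ} disappear.
\item Only the second derivative of the phase is estimated, instead of
the first three, and its main term comes from an exact identity.
\end{enumerate}

\subsubsection*{Outline of the paper.}
Section~\ref{sec:residues} proves the residue inequality and, for
completeness, Sch\"affer's upper bound. Section~\ref{sec:lower} defines
the spectrum and the outer function, states the coefficient estimate
(Proposition~\ref{prop:coeff}), and deduces Theorem~\ref{thm:main}.
The coefficient estimate is proved in Appendix~\ref{sec:appendix}.

\section{Diagonal matrices and residues for a prescribed spectrum}
\label{sec:residues}

Put $\ee(t)=e^{2\pi it}$. Given distinct points
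$\lambda_1,\dots,\lambda_n\in\D\setminus\{0\}$, define
\[
 T=\diag(\lambda_1,\dots,\lambda_n),\qquad
 \|x\|_*=\sup_{k\ge0}\Bigl|\sum_{j=1}^nx_j\lambda_j^k\Bigr|,\qquad
 B(z)=\prod_{j=1}^n\frac{z-\lambda_j}{1-\overline{\lambda_j}z}.
\]
Since the Vandermonde matrix of the $\lambda_j$ is invertible,
$\|\cdot\|_*$ is a norm on $\C^n$. We use the same symbol for the induced
operator norm. Replacing $x$ by $Tx$ only removes the term $k=0$ from the
supremum, so $\|T\|_*\le1$.

The next inequality is a dual form of the H\"older estimate of
\cite[Section~3]{SZ} and \cite[Proposition~2.1]{HSZ}, with a general
analytic factor in place of a polynomial. It can also be read as a
weighted version of Bourgain's power-sum inequality. For powers of a
fixed Blaschke product, a related test-vector argument appears
in~\cite{BFZ}.

\begin{proposition}\label{prop:residue}
Let $g$ be holomorphic and zero-free in $\D$ and continuous on
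$\overline\D$. Put
\begin{equation}\label{eq:ck}
 c_k=\int_0^1\frac{g(\ee(t))}{B(\ee(t))}\,\ee(kt)\,dt,
 \qquad m=\sup_{k\ge0}|c_k|.
\end{equation}
Then
\[
 |\det T|\,\|T^{-1}\|_*\ge\frac{|g(0)|}{m}-1.
\]
\end{proposition}

\begin{proof}
Let $x_j=g(\lambda_j)/B'(\lambda_j)$. The residue theorem, applied to
$z^{k-1}g(z)/B(z)$, gives
\[
 c_k=\sum_{j=1}^nx_j\lambda_j^{k-1}\quad(k\ge1),
 \qquad
 c_0=\sum_{j=1}^nx_j\lambda_j^{-1}+\frac{g(0)}{B(0)}.
\]
The first identity shows that $0<\|x\|_*\le m$. Since $|B(0)|=|\det T|$,
the second gives
\[
 m\,\|T^{-1}\|_*\ge\|T^{-1}x\|_*
 \ge\Bigl|\sum_{j=1}^nx_j\lambda_j^{-1}\Bigr|
 \ge\frac{|g(0)|}{|\det T|}-m.
\]
Multiply by $|\det T|/m$ and use $|\det T|<1$.
\end{proof}

We also recall the upper bound, with the known proof by dilation and the
Cauchy--Schwarz inequality; see N.~K.~Nikolski~\cite{Nikolski}.

\begin{proposition}[Sch\"affer]\label{prop:upper}
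For $n\ge2$ one has $\mathcal S_n\le\sqrt{en}$.
\end{proposition}

\begin{proof}
By homogeneity it suffices to consider an invertible matrix $S$ of
induced norm $1$. Let $\mu_1,\dots,\mu_n\in\overline\D$ be its
eigenvalues and let $\rho=\sqrt{1-1/n}$. The function
\[
 f(z)=\prod_{j=1}^n\frac{z-\mu_j}{1-\rho^2\overline{\mu_j}z}
 =\sum_{k\ge0}a_kz^k
\]
is holomorphic for $|z|<\rho^{-2}$ and has modulus $\rho^{-n}$ on
$|z|=1/\rho$. Hence $\sum|a_k|^2\rho^{-2k}=\rho^{-2n}$. By the
Cayley--Hamilton theorem $f(S)=0$, that is,
$a_0S^{-1}=-\sum_{k\ge1}a_kS^{k-1}$. Since $|a_0|=|\det S|$,
\[
 |\det S|\,\|S^{-1}\|\le\sum_{k\ge1}|a_k|
 \le\rho^{-n}\Bigl(\frac{\rho^2}{1-\rho^2}\Bigr)^{1/2}
 =\sqrt n\,\Bigl(1+\frac1{n-1}\Bigr)^{(n-1)/2}\le\sqrt{en}.
 \qedhere
\]
\end{proof}

\section{The sharp lower bound}\label{sec:lower}

\subsection{The distribution of zeros}\label{sec:zeros}

We use the spectrum of \cite[Section~3.3]{HSZ}. The function
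\[
 M(s)=\int_0^s\log\frac1u\,du=s(1-\log s)
\]
is an increasing bijection of $[0,1]$ onto itself. For $n\ge2$ set
\begin{equation}\label{eq:spectrum}
 h=n^{-1/6},\qquad r=1-h,\qquad
 \theta_j=M^{-1}\Bigl(\frac{j-\frac12}n\Bigr),\qquad
 \lambda_j=r\,\ee(\theta_j)\quad(1\le j\le n).
\end{equation}
These are distinct points of $\D\setminus\{0\}$, and from now on $B$ is
their Blaschke product.

In the estimates below $n$ is large and
\[
 \delta=(\log n)^{-2}.
\]
We write $X=\tO(Y)$ if $|X|\le(\log n)^CY$ for all large $n$. The
constant $C$ and the threshold for $n$ are absolute; in particular they
do not depend on the variables $t$ and $k$. Every fixed power of
$1/\delta$ is $\tO(1)$.

\subsection{The outer factor}\label{sec:outer}

The function $g$ is given by Szeg\H{o}'s classical formula for an outer
function of prescribed modulus. An exponential of the same kind is an
intermediate step in the proof of \cite[Theorem~3.2]{HSZ}. Here it can
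be used as it stands.

\begin{lemma}\label{lem:outer}
There is a function $g$, holomorphic and zero-free in $\D$ and continuous
on $\overline\D$, such that $A(t)=g(\ee(t))$ is of class $C^1$ and
\begin{enumerate}
\item[\textup{(a)}] $|A(t)|\le t^{-1/2}$ for $0<t<1$;
\item[\textup{(b)}] $|A(t)|=1/n$ for $t\in[0,2\delta]\cup[1-2\delta,1]$;
\item[\textup{(c)}] $A=\tO(1)$ and $A'=\tO(1)$;
\item[\textup{(d)}] $g(0)=\sqrt e+O(1/\log n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a smooth function $\chi\colon[0,1]\to[0,1]$ that vanishes outside
$(2\delta,1-2\delta)$, equals $1$ on $[3\delta,1-3\delta]$, and satisfies
$\chi'=O(\delta^{-1})$ and $\chi''=O(\delta^{-2})$. Put
\[
 v(t)=\frac{\chi(t)}2\log\frac1t-(1-\chi(t))\log n.
\]
Near $0$ and $1$ this function equals $-\log n$, so it extends to a
smooth $1$-periodic function, and $v''=\tO(1)$. By the Cauchy--Schwarz
inequality and Parseval's identity, its Fourier coefficients satisfy
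\begin{equation}\label{eq:v}
 \sum_{k\ge1}k\,|\widehat v(k)|\le\|v''\|_{L^2(0,1)}=\tO(1).
\end{equation}
Define
\[
 g(z)=\exp\Bigl(\widehat v(0)+2\sum_{k\ge1}\widehat v(k)z^k\Bigr).
\]
Since $v$ is real, $|A|=e^v$. This gives (a) and (b), and hence
$|A|\le\delta^{-1/2}$. Differentiating and using \eqref{eq:v} gives the
rest of (c). Finally, $\int_0^1\log(1/t)\,dt=1$, and $1-\chi$ is
supported in $[0,3\delta]\cup[1-3\delta,1]$. Therefore
\[
 \log g(0)=\int_0^1v(t)\,dt
 =\frac12-\int_0^1(1-\chi(t))\Bigl(\frac12\log\frac1t+\log n\Bigr)dt
 =\frac12+O(\delta\log n),
\]
which is (d).
\end{proof}

\subsection{The coefficient estimate}\label{sec:coeff}

\begin{proposition}\label{prop:coeff}
For the spectrum \eqref{eq:spectrum} and the function $g$ of
Lemma~\ref{lem:outer}, the coefficients \eqref{eq:ck} satisfy
\[
 \sup_{k\ge0}|c_k|\le n^{-1/2}+\tO(n^{-13/24}).
\]
\end{proposition}

We prove this in Appendix~\ref{sec:appendix}. The main term arises
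because a stationary point $t_0$ contributes $|A(t_0)|\sqrt{t_0/n}$,
which is at most $n^{-1/2}$ by (a).

\subsection{The matrices and the proof of the main theorem}
\label{sec:matrices}

\begin{theorem}\label{thm:explicit}
For $n\ge2$ let $\lambda_1,\dots,\lambda_n$ be given by
\eqref{eq:spectrum}, and put
\[
 T_n=\diag(\lambda_1,\dots,\lambda_n),\qquad
 \|x\|_*=\sup_{k\ge0}\Bigl|\sum_{j=1}^nx_j\lambda_j^k\Bigr|.
\]
Then $\|T_n\|_*\le1$ and, with an absolute constant $C$,
\[
 \sqrt{en}\,\Bigl(1-\frac C{\log n}\Bigr)
 \le\frac{|\det T_n|\,\|T_n^{-1}\|_*}{\|T_n\|_*^{\,n-1}}
 \le\mathcal S_n\le\sqrt{en}.
\]
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:explicit} and~\ref{thm:main}]
We saw in Section~\ref{sec:residues} that $\|T_n\|_*\le1$.
For large $n$, Proposition~\ref{prop:residue}, Lemma~\ref{lem:outer}(d)
and Proposition~\ref{prop:coeff} therefore give
\[
 \frac{|\det T_n|\,\|T_n^{-1}\|_*}{\|T_n\|_*^{\,n-1}}
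 \ge\frac{\sqrt e-O(1/\log n)}{n^{-1/2}\bigl(1+\tO(n^{-1/24})\bigr)}-1
 \ge\sqrt{en}\,\Bigl(1-\frac C{\log n}\Bigr).
\]
Enlarging $C$ covers the remaining values of $n$. The other two
inequalities are the definition of $\mathcal S_n$ and
Proposition~\ref{prop:upper}. Dividing by $\sqrt n$ gives
Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The map $x\mapsto\sum_jx_j/(1-\lambda_jz)$ turns $\|\cdot\|_*$ into the
supremum norm of the Taylor coefficients, and $T_n$ into the backward
shift $f\mapsto(f-f(0))/z$. The triangular matrices of
\cite[Theorem~3.5]{HSZ} represent this same operator, on the same normed
space, in the Malmquist--Walsh basis. So Theorem~\ref{thm:explicit}
applies to those examples as well.
\end{remark}

\medskip
\noindent\textbf{AI statement.}
This paper, including its proofs, was prepared by the AI model Claude
(Anthropic).

\appendix
\section{Appendix: Proof of Proposition~\ref{prop:coeff}}
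\label{sec:appendix}

Write $B(\ee(t))=\ee(\phi(t))$ with $\phi$ real and smooth. Logarithmic
differentiation gives
\[
 \phi'(t)=\sum_{j=1}^nP(t-\theta_j),\qquad
 P(x)=\frac{1-r^2}{h^2+4r\sin^2\pi x}=\sum_{k\in\mathbb Z}r^{|k|}\ee(kx).
\]
The series for the Poisson kernel $P$ shows that $P$ has integral $1$
over a period and that $\|P''\|_\infty=O(h^{-3})=O(n^{1/2})$. Let
$J=[\delta,1-\delta]$.

\subsection{The second derivative of the phase}

\begin{lemma}\label{lem:phase}
For $t\in J$ one has $\phi''(t)=-n/t+\tO(n^{5/6})$.
\end{lemma}

\begin{proof}
The points $M^{-1}(j/n)$ cut $[0,1]$ into $n$ intervals. The $j$th
interval contains $\theta_j$ and has mass $1/n$ for the measure
$\log(1/s)\,ds$. On it, $P'(t-s)$ differs from $P'(t-\theta_j)$ by at
most $\|P''\|_\infty$ times the length of the interval. The lengths add
up to $1$, so
\[
 \phi''(t)=n\int_0^1P'(t-s)\log\frac1s\,ds+O(n^{1/2}).
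\]
Integrate by parts, using the primitive $P(t)-P(t-s)$, which vanishes at
$s=0$. With $V(x)=xP(x)$, and since $\int_0^1P(t-s)\,ds=1$, we obtain
\[
 \int_0^1P'(t-s)\log\frac1s\,ds
 =\int_0^1\frac{P(t)-P(t-s)}s\,ds
 =-\frac1t+\frac1t\int_0^1\frac{V(t)-V(t-s)}s\,ds.
\]
As $1/t=\tO(1)$ and $nh=n^{5/6}$, it remains to show that the last
integral is $\tO(h)$.

For $|x|\le1-\delta$ we have $|\sin\pi x|\ge\delta|x|$. Together with
$1-r^2\le2h$, the closed formula for $P$ gives
\[
 |V(x)|+|V'(x)|=\tO(h)\quad\Bigl(\frac\delta2\le x\le1-\delta\Bigr),
 \qquad
 \int_{|x|\le1-\delta}|V|
 =\tO\Bigl(\int_0^1\frac{hx\,dx}{h^2+x^2}\Bigr)=\tO(h).
\]
For $s\le\delta/2$ the integrand is $\tO(h)$, by the first bound and the
mean value theorem. For $s\ge\delta/2$ we have $1/s=\tO(1)$ and
$|t-s|\le1-\delta$, so this range contributes
$\tO\bigl(|V(t)|+\int_{|x|\le1-\delta}|V|\bigr)=\tO(h)$.
\end{proof}

\subsection{Stationary phase}

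\begin{proof}[Proof of Proposition~\ref{prop:coeff}]
Fix $k$ and put $\psi(t)=kt-\phi(t)$, so that
\[
 c_k=\int_0^1A(t)\,\ee(\psi(t))\,dt.
\]
The labels (a)--(c) refer to Lemma~\ref{lem:outer}. By (b), the part of
the integral outside $J$ has modulus at most $1/n$. On $J$,
Lemma~\ref{lem:phase} gives
\begin{equation}\label{eq:convex}
 \psi''(t)=\frac nt+\tO(n^{5/6})\ge\frac n2.
\end{equation}
Let $t_0$ be the point where $\psi$ attains its minimum on $J$, possibly
an endpoint. Then $\psi'(t_0)(t-t_0)\ge0$ for all $t\in J$, and hence
\[
 |\psi'(t)|\ge\frac n2\,|t-t_0|\qquad(t\in J).
\]
Set $\eta=n^{-11/24}$ and $I=[t_0-\eta,t_0+\eta]$. For large $n$ we have
$2\eta<\delta$.

\smallskip\noindent\emph{Away from $t_0$.}
The set $J\setminus I$ consists of at most two intervals. On each of
them, $1/\psi'$ is monotone and has modulus at most $2/(n\eta)$.
Integration by parts and (c) give, on each interval,
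\[
 2\pi i\int A\,\ee(\psi)
 =\Bigl[\frac A{\psi'}\,\ee(\psi)\Bigr]
  -\int\Bigl(\frac A{\psi'}\Bigr)'\ee(\psi)
 =\tO\Bigl(\frac1{n\eta}\Bigr)=\tO(n^{-13/24}).
\]

\smallskip\noindent\emph{Near $t_0$.}
If $I\not\subset J$, then $I\cap J$ lies within $2\eta$ of an endpoint of
$J$. By (b) it contributes at most $1/n$, and we are done.

If $I\subset J$, then $\psi'(t_0)=0$. Since $n\eta\le n^{5/6}$,
\eqref{eq:convex} gives $\psi''=n/t_0+\tO(n^{5/6})$ on $I$. Now
$n^{5/6}\eta^2=n^{-1/12}$, so Taylor's formula and (c) yield, for
$|x|\le\eta$,
\[
 \psi(t_0+x)=\psi(t_0)+\frac{nx^2}{2t_0}+\tO(n^{-1/12}),
 \qquad A(t_0+x)=A(t_0)+\tO(\eta).
\]
Integrating over $I$, and using $\eta^2\le\eta\,n^{-1/12}=n^{-13/24}$, we get
\[
 \int_IA\,\ee(\psi)
 =A(t_0)\,\ee(\psi(t_0))\int_{-\eta}^{\eta}e^{i\pi nx^2/t_0}\,dx
 +\tO(n^{-13/24}).
\]
Over the whole real line, the integral on the right is the Fresnel
integral $e^{i\pi/4}\sqrt{t_0/n}$. Its tails $|x|>\eta$ are
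$O(1/(n\eta))=O(n^{-13/24})$, by one integration by parts. Collecting the
terms and using (a), we conclude that
\[
 |c_k|\le|A(t_0)|\sqrt{\frac{t_0}n}+\tO(n^{-13/24})
 \le n^{-1/2}+\tO(n^{-13/24}).
\]
None of the error bounds depends on $k$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Andersson}
J.~Andersson, \emph{Tur\'an's problem 10 revisited},
arXiv:math/0609271 (2006).

\bibitem{BFZ}
A.~Borichev, K.~Fouchet and R.~Zarouf, \emph{On the Fourier coefficients
of powers of a finite Blaschke product}, arXiv:2401.17520 (2024).

\bibitem{GMP}
E.~Gluskin, M.~Meyer and A.~Pajor, \emph{Zeros of analytic functions and
norms of inverse matrices}, Israel J. Math. \textbf{87} (1994), 225--242.

\bibitem{HSZ}
S.~Houache, O.~Szehr and R.~Zarouf, \emph{Sch\"affer's matrix inequality:
the exact asymptotic constant}, arXiv:2608.20217 (2026).

\bibitem{Nikolski}
N.~K.~Nikolski, \emph{Condition numbers of large matrices, and analytic
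capacities}, Algebra i Analiz \textbf{17} (2005), no.~4, 125--180;
St.~Petersburg Math. J. \textbf{17} (2006), 641--682.

\bibitem{Queffelec}
H.~Queff\'elec, \emph{Sur un th\'eor\`eme de Gluskin--Meyer--Pajor},
C.~R. Acad. Sci. Paris S\'er.~I Math. \textbf{317} (1993), 155--158.

\bibitem{Schaeffer}
J.~J.~Sch\"affer, \emph{Norms and determinants of linear mappings},
Math. Z. \textbf{118} (1970), 331--339.

\bibitem{SZ}
O.~Szehr and R.~Zarouf, \emph{Explicit counterexamples to Sch\"affer's
conjecture}, J. Math. Pures Appl. \textbf{146} (2021), 1--30; preprint
version: \emph{A constructive approach to Sch\"affer's conjecture},
arXiv:1705.10704.

\end{thebibliography}

\end{document}
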